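\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{float}
\usepackage[authoryear,round]{natbib}
\usepackage{lmodern}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Rdet}{R_n^{\operatorname{det}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\bL}{\boldsymbol{\Lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
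\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Quantitative Deterministic Equivalents for Sample Covariance Resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stark and D\"ornemann recently obtained deterministic equivalents for a sample covariance resolvent and for a product of two resolvents at different spectral parameters. Under bounded fourth moments, the error against a test matrix $\Theta_n$ is $O_{\mathbb P}(\|\Theta_n\|_F/\sqrt n)$, uniformly on compact subsets of $\C\setminus\R_{\geq0}$. We derive both theorems from one short argument. The two expressions are placed in a single block triangular matrix, and the deterministic equivalent is turned into the random resolvent by inserting one observation at a time. The normalized mean squared error then satisfies $e_k\leq(1+C/n)e_{k-1}$, and the theorems follow. The proof needs no averaging of leave-one-out quadratic forms, no separate treatment of bias and fluctuation, and no stability analysis of the Marchenko--Pastur equation. The same recursion gives almost-sure convergence under $4+\delta$ moments.
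\end{abstract}

\noindent MSC2020 subject classifications: Primary 60B20; Secondary 62H12.

\noindent Keywords and phrases: Deterministic equivalents; sample covariance matrices; products of resolvents; interpolation; Gr\"onwall's inequality.

\section{Introduction}

The risk of ridge regression, and of many other regularized procedures, is a trace involving one or two resolvents of a sample covariance matrix. In high dimensions, such traces are evaluated by substituting deterministic matrices for the random ones. Let $x_1,\ldots,x_n\in\R^p$ be independent and centered, each with covariance matrix $\Sigma_n$, and put $\hat\Sigma_n=n^{-1}\sum_{j=1}^n x_jx_j^\top$. For $\zeta$ in $\D\coloneqq\C\setminus\R_{\geq0}$, the resolvent and its deterministic equivalent are
\begin{equation}\label{eq:def_R}
 R_n(\zeta)\coloneqq(\hat\Sigma_n-\zeta I_p)^{-1},
 \qquad
 \Rdet(\zeta)\coloneqq\bigl(-\zeta v_n(\zeta)\Sigma_n-\zeta I_p\bigr)^{-1},
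\end{equation}
where $v_n$ is the companion Marchenko--Pastur transform recalled in Section~\ref{sec:one}.

\citet[Theorems~2.1 and~3.1]{SD} proved that, for deterministic $\Theta_n$, the traces $\tr[\Theta_nR_n(\zeta)]$ and $\tr[\Theta_nR_n(\zeta)\Sigma_nR_n(\xi)]$ lie within $O_{\mathbb P}(\|\Theta_n\|_F/\sqrt n)$ of explicit deterministic quantities. Their bounds are uniform on compact subsets of $\D$ and hold under bounded fourth moments. The proof for one resolvent combines a fluctuation bound and a bias bound for the empirical Stieltjes transform, a stability analysis of the Marchenko--Pastur equation, and an averaging bound for leave-one-out quadratic forms. The proof for two resolvents adds a second averaging bound and a comparison of $\Sigma_n$ with $\hat\Sigma_n$.

\medskip
\noindent\textbf{Main contributions.}
This paper replaces all of these steps by one induction over the observations.
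\begin{itemize}
 \item We prove both theorems at full strength, as nonasymptotic bounds on the second moment of the supremum. The only random matrix result we quote for them is the existence of the Marchenko--Pastur law, which is needed to define $v_n$.
 \item The two theorems are two blocks of one estimate, Proposition~\ref{prop:main}. Its proof uses the Woodbury formula, the variance of a quadratic form, and the inequality $(1+C/n)^n\leq\exp(C)$.
 \item Running the same induction with a higher moment gives the almost-sure statements of \citet{SD} under $4+\delta$ moments instead of eight. It also allows test matrices that are bounded in Frobenius norm rather than in trace norm.
\end{itemize}
Table~\ref{tab} matches our statements with theirs.

\begin{table}[H]
 \centering\small
 \renewcommand{\arraystretch}{1.4}
 \begin{tabular}{c|c|c|c}
 Expression & Conclusion & This paper & \citet{SD}\\ \hline
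 $R_n(\zeta)$ & rate $\|\Theta_n\|_F/\sqrt n$ & Thm.~\ref{thm:one} & Thm.~2.1\\
 $\frac{d^m}{d\zeta^m}R_n(\zeta)$ & rate $\|\Theta_n\|_F/\sqrt n$ & Cor.~\ref{cor:der} & Cor.~2.1\\
 $R_n(\zeta)\Sigma_nR_n(\xi)$ & rate $\|\Theta_n\|_F/\sqrt n$ & Thm.~\ref{thm:two} & Thm.~3.1\\
 all three & a.s.\ convergence & Thm.~\ref{thm:as} & Prop.~2.1, Cor.~2.2, Thm.~3.2
 \end{tabular}
 \caption{The results proved here and their counterparts. All of our statements are uniform on compact subsets of $\D$.}
 \label{tab}
\end{table}

\subsection{Related work}

Deterministic equivalents are usually proved by deriving an approximate self-consistent equation through leave-one-out identities and then showing that this equation is stable. See \citet{BS} for the method, \citet{Yaskov} for a short qualitative version, and \citet{HLNV} for rates for bilinear forms. \citet{Louart} follows this route under moment conditions on quadratic forms and allows the covariance matrices to differ between observations. His $L^q$ estimates contain our one-resolvent bound at each fixed $\zeta$, and they cover two resolvents when $\zeta=\xi$. Local laws give much finer information near the spectrum under stronger hypotheses; see \citet{KY} for one resolvent, and \citet{LP} and \citet{Nyk} for products.

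A second line of work is dynamical. \citet{MP} already added the rank-one summands one after another and solved the resulting first-order differential equation by characteristics. Following a resolvent along characteristics is now a standard way to prove local laws; see \citet{vSW} and, for sample covariance matrices, \citet{MM}.

The work closest to our method is \citet[Section~7]{CM}, and we take from it the idea of an approximate martingale that joins the population resolvent to the sample resolvent. They treat real regularization parameters and sub-Gaussian or convexly concentrated data, and they obtain dimension-free multiplicative bounds. As the observations are added, they adjust the coefficient of $\Sigma_n$ by a random predictable sequence chosen to cancel the drift. We use a deterministic coefficient that decreases linearly, and we do not cancel the drift. The drift is bounded by the error already accumulated, so it can be absorbed into a Gr\"onwall recursion for second moments. This is what lets the argument work directly with four moments and with complex or matrix-valued spectral parameters.

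Reading a product of two resolvents off a block triangular inverse is a classical device of matrix analysis \citep{Mathias}. Block embeddings have also been used for products of random resolvents, for instance by \citet[Section~5]{EKR}. As in \citet{SD}, we pass from pointwise to uniform bounds by analyticity. Our contribution is the combination of these ideas into a single short proof.

\medskip
Sections~\ref{sec:one} and~\ref{sec:two} state the results for one and two resolvents. Section~\ref{sec:interp} contains the interpolation argument in full. The appendix gives the routine deductions and three elementary lemmas.

\medskip
\noindent\textbf{Notation and terminology.}
The operator and Euclidean norms are written $\|\cdot\|_2$, and the Frobenius norm $\|\cdot\|_F$. The symbols $A^\top$ and $A^*$ stand for the transpose and the conjugate transpose, and $A\succeq B$ means that $A-B$ is nonnegative definite. The $2\times2$ matrix units are $E_{ij}$, and $(m_{ij})\otimes A$ is the block matrix $(m_{ij}A)$. Throughout, $K\subset\D$ is compact. Constants $C$ may change between occurrences. Unless stated otherwise, they depend only on $K$ and on the three suprema in Assumption~\ref{ass}. In proofs we drop the index $n$ and write
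\[
 Q(\zeta)\coloneqq\Rdet(\zeta),\qquad b(\zeta)\coloneqq-\zeta v_n(\zeta),
 \qquad\text{so that}\qquad Q(\zeta)=\bigl(b(\zeta)\Sigma-\zeta I_p\bigr)^{-1}.
\]

\section{Deterministic Equivalents for One Resolvent}\label{sec:one}

We work in the model of \citet{SD}, except that $p/n$ need not be bounded away from zero.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=(A-\arabic*)]
 \item The dimension $p=p_n$ satisfies $\sup_n p/n<\infty$.
 \item For each $n$, we have $x_j=\Sigma_n^{1/2}z_j$, where the coordinates $z_{ji}$, $j\leq n$, $i\leq p$, are independent real random variables with mean zero and variance one, and $\sup_{n,j,i}\E z_{ji}^4<\infty$.
 \item The matrices $\Sigma_n\succeq0$ are real and deterministic, with $\sup_n\|\Sigma_n\|_2<\infty$.
\end{enumerate}
\end{assumption}

The function $v_n$ is defined by the following classical fact \citep{MP,Sil}.

\begin{lemma}\label{lem:MP}
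There is a probability measure $\mu_n$ on $[0,\infty)$ whose Stieltjes transform
\[
 v_n(\zeta)\coloneqq\int\frac{d\mu_n(\lambda)}{\lambda-\zeta},\qquad\zeta\in\D,
\]
is, whenever $\operatorname{Im}\zeta>0$, the unique solution $v$ with $\operatorname{Im}v>0$ of
\begin{equation}\label{eq:MP}
 \frac1v=-\zeta+\frac1n\tr\bigl[\Sigma_n(I_p+v\Sigma_n)^{-1}\bigr].
\end{equation}
\end{lemma}

Uniqueness only identifies $v_n$ and plays no role in our proofs. Both inverses in \eqref{eq:def_R} exist on all of $\D$, by Lemma~\ref{lem:apriori}.

\begin{theorem}\label{thm:one}
Under Assumption~\ref{ass}, for every $n$ and every deterministic $\Theta_n\in\C^{p\times p}$,
\[
 \E\sup_{\zeta\in K}\Bigl|\tr\bigl[\Theta_n\{R_n(\zeta)-\Rdet(\zeta)\}\bigr]\Bigr|^2
 \leq\frac{C\|\Theta_n\|_F^2}{n}.
\]
In particular, the supremum is $O_{\mathbb P}(\|\Theta_n\|_F/\sqrt n)$.
\end{theorem}

\begin{corollary}\label{cor:der}
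For each $m\geq1$, the same bound holds for the $m$th derivative of the trace with respect to $\zeta$, with a constant that also depends on $m$.
\end{corollary}

\noindent\textbf{Proof outline for Theorem~\ref{thm:one}.}
The matrices
\[
 G_k=\Bigl(\frac1n\sum_{j\leq k}x_jx_j^\top+\frac{n-k}{n}\,b\Sigma-\zeta I_p\Bigr)^{-1},\qquad k=0,\ldots,n,
\]
lead from $G_0=Q$ to $G_n=R$. Step $k$ removes $b\Sigma/n$ and inserts $x_kx_k^\top/n$. On average, the insertion acts like adding $\Sigma/n$ with the weight $(1+n^{-1}\tr[\Sigma G_{k-1}])^{-1}$. Equation \eqref{eq:MP} says that $b=(1+n^{-1}\tr[\Sigma Q])^{-1}$. So the two changes cancel, up to a term controlled by $n^{-1}\tr[\Sigma(G_{k-1}-Q)]$. This is the error we are estimating, for the particular test matrix $\Sigma$. Taking the worst case over test matrices therefore closes the estimate. Section~\ref{sec:interp} makes this precise.

\section{Deterministic Equivalents for Two Resolvents}\label{sec:two}

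For $\tr[\Theta_nR_n(\zeta)\Sigma_nR_n(\xi)]$, the approximation found by \citet{SD} is
\begin{equation}\label{eq:def_K}
 K_n^\Theta(\zeta,\xi)\coloneqq
 \frac{\tr\bigl[\Theta_n\{\zeta\Rdet(\zeta)-\xi\Rdet(\xi)\}\bigr]}{(\zeta-\xi)\,\zeta v_n(\zeta)\,\xi v_n(\xi)},
 \qquad\zeta\neq\xi,
\end{equation}
extended to $\zeta=\xi$ by continuity. We will use it in a product form, which involves the scalar
\begin{equation}\label{eq:def_c}
 c=c(\zeta,\xi)\coloneqq\frac1{v_n(\zeta)v_n(\xi)}\int\frac{d\mu_n(\lambda)}{(\lambda-\zeta)(\lambda-\xi)}.
\end{equation}

\begin{lemma}\label{lem:det}
Under Assumption~\ref{ass}, the function $v_n$ has no zeros in $\D$. The function $c$ is holomorphic on $\D^2$, and $|b|\leq C$ on $K$ and $|c|\leq C$ on $K^2$. For all $\zeta,\xi\in\D$,
\begin{align}
 1&=b(\zeta)\bigl(1+n^{-1}\tr[\Sigma_nQ(\zeta)]\bigr),\label{eq:b}\\
 c&=1+c\,b(\zeta)b(\xi)\,n^{-1}\tr[\Sigma_nQ(\zeta)\Sigma_nQ(\xi)],\label{eq:c}\\
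 K_n^\Theta(\zeta,\xi)&=c\,\tr[\Theta_nQ(\zeta)\Sigma_nQ(\xi)].\label{eq:K}
\end{align}
\end{lemma}

\begin{theorem}\label{thm:two}
Under Assumption~\ref{ass}, for every $n$ and every deterministic $\Theta_n\in\C^{p\times p}$,
\[
 \E\sup_{\zeta,\xi\in K}\Bigl|\tr[\Theta_nR_n(\zeta)\Sigma_nR_n(\xi)]-K_n^\Theta(\zeta,\xi)\Bigr|^2
 \leq\frac{C\|\Theta_n\|_F^2}{n}.
\]
In particular, the supremum is $O_{\mathbb P}(\|\Theta_n\|_F/\sqrt n)$.
\end{theorem}

Slightly more than four moments give almost-sure convergence.

\begin{theorem}\label{thm:as}
In addition to Assumption~\ref{ass}, let $\sup_{n,j,i}\E|z_{ji}|^{4+\delta}<\infty$ for some $\delta>0$, and let $\sup_n\|\Theta_n\|_F<\infty$. Then, with probability one, the suprema in Theorem~\ref{thm:one}, Corollary~\ref{cor:der} and Theorem~\ref{thm:two} tend to zero for all compact $K\subset\D$ and all $m$.
\end{theorem}

The statements of this section and the previous one are proved in Appendix~\ref{app:main}.

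\section{Interpolation of block resolvents}\label{sec:interp}

Fix $\zeta,\xi\in K$ and define
\[
 \bL\coloneqq\begin{pmatrix}\zeta I_p&\Sigma\\0&\xi I_p\end{pmatrix},
 \qquad
 \bb\coloneqq\begin{pmatrix}b(\zeta)&1-c\\0&b(\xi)\end{pmatrix}.
\]
These take over the roles of $\zeta$ and $b$ in the outline above. For a real matrix $S\succeq0$ and $t\in[0,1]$, write $G_w=(S+t\,b(w)\Sigma-wI_p)^{-1}$ for $w\in\{\zeta,\xi\}$. Inverting a block triangular matrix gives
\begin{equation}\label{eq:block}
 \bG(S,t)\coloneqq(I_2\otimes S+t\,\bb\otimes\Sigma-\bL)^{-1}
 =\begin{pmatrix}G_\zeta&(1-t+tc)\,G_\zeta\Sigma G_\xi\\0&G_\xi\end{pmatrix}.
\end{equation}
The two cases we wish to compare are $\bR\coloneqq\bG(\hat\Sigma,0)$ and $\bQ\coloneqq\bG(0,1)$, that is,
\[
 \bR=\begin{pmatrix}R(\zeta)&R(\zeta)\Sigma R(\xi)\\0&R(\xi)\end{pmatrix},
 \qquad
 \bQ=\begin{pmatrix}Q(\zeta)&c\,Q(\zeta)\Sigma Q(\xi)\\0&Q(\xi)\end{pmatrix}.
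\]
For $\bA\in\C^{2p\times2p}$ with $p\times p$ blocks $A_{ij}$, let $\tau(\bA)$ be the $2\times2$ matrix with entries $n^{-1}\tr[\Sigma A_{ij}]$. Since $\|\Sigma\|_F\leq C\sqrt n$ and $p\leq Cn$,
\begin{equation}\label{eq:tau}
 \|\tau(\bA)\|_2\leq Cn^{-1/2}\|\bA\|_F\leq C\|\bA\|_2.
\end{equation}
The deterministic input to the argument is the following lemma, proved in Appendix~\ref{app:block}.

\begin{lemma}\label{lem:block}
Under Assumption~\ref{ass}, for all real $S\succeq0$ and $t\in[0,1]$:
\begin{enumerate}[label=(\alph*)]
 \item $\|\bb\|_2\leq C$ and $\|\bG(S,t)\|_2\leq C$;
 \item if $y\in\R^p$ and $S\succeq yy^\top$, then $\|(I_2\otimes y)^\top\bG(S,t)(I_2\otimes y)\|_2\leq C$;
 \item $\bb^{-1}=I_2+\tau(\bQ)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:main}
Under Assumption~\ref{ass}, for all $\zeta,\xi\in K$ and every deterministic $\bT\in\C^{2p\times2p}$,
\[
 \E\bigl|\tr[\bT(\bR-\bQ)]\bigr|^2\leq\frac{C\|\bT\|_F^2}{n}.
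\]
\end{proposition}

\begin{proof}
Put $y_k=x_k/\sqrt n$, $S_k=\sum_{j\leq k}y_jy_j^\top$ and $\bG_k=\bG(S_k,1-k/n)$, so that $\bG_0=\bQ$ and $\bG_n=\bR$. Define
\[
 X_k(\bT)\coloneqq\tr[\bT(\bG_k-\bQ)],
 \qquad
 e_k\coloneqq1+\sup_{\|\bT\|_F\leq\sqrt n}\E|X_k(\bT)|^2,
\]
where the supremum runs over deterministic matrices. It is finite by Lemma~\ref{lem:block}(a). We will show that
\begin{equation}\label{eq:rec}
 e_k\leq(1+C/n)\,e_{k-1},\qquad k=1,\ldots,n.
\end{equation}
As $e_0=1$, this gives $e_n\leq\exp(C)$, and the proposition follows by rescaling $\bT$.

Fix $k$ and $\bT$ with $\|\bT\|_F\leq\sqrt n$, and abbreviate $X_k=X_k(\bT)$. Let $\E'$ be the conditional expectation given $x_1,\ldots,x_{k-1}$. Set $\by=I_2\otimes y_k\in\R^{2p\times2}$. If $\bA$ is a function of $x_1,\ldots,x_{k-1}$, then Lemma~\ref{lem:quad}, applied to each block, gives
\begin{equation}\label{eq:quad}
 \E'[\by^\top\bA\by]=\tau(\bA),
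 \qquad
 \E'\|\by^\top\bA\by-\tau(\bA)\|_2^2\leq Cn^{-2}\|\bA\|_F^2.
\end{equation}

\medskip
\noindent\textbf{Step 1: the increment.}
The matrix $\bH\coloneqq\bG(S_{k-1},1-k/n)$ is a function of $x_1,\ldots,x_{k-1}$, and
\[
 \bG_k^{-1}=\bH^{-1}+\by\by^\top,
 \qquad
 \bG_{k-1}^{-1}=\bH^{-1}+\bB,
 \qquad\text{where }\ \bB\coloneqq\frac{\bb\otimes\Sigma}{n}=\E[\by\bb\by^\top].
\]
The Woodbury formula and the resolvent identity yield
\begin{align*}
 \bG_k&=\bH-\bH\by\,\ba\,\by^\top\bH,
 \qquad\text{where }\ \ba\coloneqq I_2-\by^\top\bG_k\by=(I_2+\by^\top\bH\by)^{-1},\\
 \bG_{k-1}&=\bH-\bH\bB\bH+\bH\bB\bH\bB\bG_{k-1}.
\end{align*}
By Lemma~\ref{lem:block}(a) and~(b), the matrices $\bH$, $\bG_{k-1}$, $\bb$, $\ba$ and $n\bB$ have operator norm at most $C$. In particular, $\|\bG_{k-1}-\bH\|_2\leq C/n$, and
\[
 \bigl|\tr[\bT\bH\bB\bH\bB\bG_{k-1}]\bigr|\leq\|\bT\|_F\sqrt{2p}\;Cn^{-2}\leq C/n.
\]
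Let $W\coloneqq\by^\top\bH\bT\bH\by$ and $W_0\coloneqq\E'W$. By cyclicity of the trace,
\begin{equation}\label{eq:incr}
 \Delta\coloneqq X_k-X_{k-1}=\tr[\bb W_0-\ba W]+\varepsilon,
 \qquad|\varepsilon|\leq C/n.
\end{equation}

\medskip
\noindent\textbf{Step 2: conditional moments of the increment.}
By Lemma~\ref{lem:block}(c),
\[
 U\coloneqq\ba^{-1}-\bb^{-1}=\by^\top\bH\by-\tau(\bQ),
 \qquad
 U_0\coloneqq\E'U=\tau(\bH-\bQ).
\]
Put $Y\coloneqq U\bb W_0-(W-W_0)$. Using the identity $\bb-\ba=\ba U\bb$ twice, we obtain
\begin{equation}\label{eq:key}
 \bb W_0-\ba W=\ba Y=\bb Y-\ba U\bb Y.
\end{equation}
The matrices $\bH$, $\bQ$ and $\bH\bT\bH$ have Frobenius norm at most $C\sqrt n$. Hence \eqref{eq:tau} and \eqref{eq:quad} give
\[
 \|U_0\|_2+\|W_0\|_2\leq C,
 \qquad
 \E'\|U-U_0\|_2^2+\E'\|W-W_0\|_2^2\leq C/n.
\]
Set $\rho\coloneqq n^{-1}+\|U_0\|_2$. Since $\|U_0\|_2^2\leq C\|U_0\|_2$ and $\E'Y=U_0\bb W_0$, it follows that
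\[
 \E'\|U\|_2^2+\E'\|Y\|_2^2+\|\E'Y\|_2\leq C\rho.
\]
We insert \eqref{eq:key} into \eqref{eq:incr}, using its middle expression for the second moment and its last expression for the mean:
\begin{equation}\label{eq:moments}
\begin{aligned}
 \E'|\Delta|^2&\leq C\,\E'\|Y\|_2^2+Cn^{-2}\leq C\rho,\\
 |\E'\Delta|&\leq C\|\E'Y\|_2+C\,\E'\bigl[\|U\|_2\|Y\|_2\bigr]+Cn^{-1}\leq C\rho.
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 3: the recursion.}
Let $T\coloneqq n\|\tau(\bG_{k-1}-\bQ)\|_2$. From $\|\bH-\bG_{k-1}\|_2\leq C/n$ and \eqref{eq:tau}, we get
\begin{equation}\label{eq:rho}
 \rho\leq C(1+T)/n.
\end{equation}
The $(i,j)$ entry of $n\tau(\bG_{k-1}-\bQ)$ is $X_{k-1}(E_{ji}\otimes\Sigma)$, and $\|E_{ji}\otimes\Sigma\|_F\leq C\sqrt n$. Therefore $\E T^2\leq Ce_{k-1}$. By \eqref{eq:moments}, \eqref{eq:rho} and the Cauchy--Schwarz inequality,
\begin{align*}
 \E|X_k|^2
 &=\E|X_{k-1}|^2+2\Real\E\bigl[\overline{X_{k-1}}\;\E'\Delta\bigr]+\E|\Delta|^2\\
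 &\leq\E|X_{k-1}|^2+\frac Cn\,\E\bigl[(1+|X_{k-1}|)(1+T)\bigr]
 \leq\E|X_{k-1}|^2+\frac Cn\,e_{k-1}.
\end{align*}
The constant does not depend on $k$ or $\bT$. Taking the supremum over $\bT$ proves \eqref{eq:rec}.
\end{proof}

\begin{remark}[Scope of the argument]
Independence of the coordinates of $z_j$ enters only through \eqref{eq:quad}. Theorems~\ref{thm:one} and~\ref{thm:two} thus remain true for independent vectors with $\E x_jx_j^\top=\Sigma_n$ that satisfy the conclusion of Lemma~\ref{lem:quad}. The factor $\exp(C)$ deteriorates quickly as $K$ approaches $\R_{\geq0}$. This is harmless for a fixed compact set, which is the setting of \citet{SD}, but the argument does not give a local law.
\end{remark}

\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem[Bai and Silverstein(2010)]{BS}
Z.~Bai and J.~W. Silverstein.
\emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd edition. Springer, 2010.

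\bibitem[Cheng and Montanari(2024)]{CM}
C.~Cheng and A.~Montanari.
Dimension free ridge regression.
\emph{Ann. Statist.} 52, 2024. Section numbers refer to arXiv:2210.08571.

\bibitem[Erd\H{o}s et~al.(2019)]{EKR}
L.~Erd\H{o}s, T.~Kr\"uger and D.~Renfrew.
Randomly coupled differential equations with elliptic correlations.
arXiv:1908.05178, 2019.

\bibitem[Hachem et~al.(2013)]{HLNV}
W.~Hachem, P.~Loubaton, J.~Najim and P.~Vallet.
On bilinear forms based on the resolvent of large random matrices.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49:36--63, 2013.

\bibitem[Knowles and Yin(2017)]{KY}
A.~Knowles and J.~Yin.
Anisotropic local laws for random matrices.
\emph{Probab. Theory Related Fields} 169:257--352, 2017.

\bibitem[Lin and Pan(2024)]{LP}
Z.~Lin and G.~Pan.
Eigenvector overlaps in large sample covariance matrices and nonlinear shrinkage estimators.
arXiv:2404.18173, 2024.

\bibitem[Louart(2026)]{Louart}
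C.~Louart.
Resolvent convergence under heterogeneous second-moment profiles and quadratic-form control.
arXiv:2109.02644, version of 2026.

\bibitem[Ma and Misiakiewicz(2026)]{MM}
R.~Ma and T.~Misiakiewicz.
The anisotropic local law for sample covariance matrices under quadratic-form concentration.
arXiv:2609.09440, 2026.

\bibitem[Marchenko and Pastur(1967)]{MP}
V.~A. Marchenko and L.~A. Pastur.
Distribution of eigenvalues for some sets of random matrices.
\emph{Math. USSR-Sb.} 1:457--483, 1967.

\bibitem[Mathias(1996)]{Mathias}
R.~Mathias.
A chain rule for matrix functions and applications.
\emph{SIAM J. Matrix Anal. Appl.} 17:610--620, 1996.

\bibitem[Nykyforchyn(2026)]{Nyk}
A.~Nykyforchyn.
Eigenstate thermalization hypothesis for sample covariance matrices with general covariance.
arXiv:2612.09201, 2026.

\bibitem[Silverstein(1995)]{Sil}
J.~W. Silverstein.
Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices.
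\emph{J. Multivariate Anal.} 55:331--339, 1995.

\bibitem[Stark and D\"ornemann(2026)]{SD}
T.~Stark and N.~D\"ornemann.
Quantitative resolvent calculus for sample covariance matrices.
arXiv:2610.33087, 2026.

\bibitem[von Soosten and Warzel(2019)]{vSW}
P.~von Soosten and S.~Warzel.
Random characteristics for Wigner matrices.
arXiv:1906.10677, 2019.

\bibitem[Yaskov(2016)]{Yaskov}
P.~Yaskov.
A short proof of the Marchenko--Pastur theorem.
\emph{C. R. Math. Acad. Sci. Paris} 354:319--322, 2016.

\end{thebibliography}
\end{small}

\appendix
\section*{Appendix}

\section{Proofs of the results in Sections~\ref{sec:one} and~\ref{sec:two}}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:det}}

By Lemma~\ref{lem:apriori}, $Q$ is holomorphic on $\D$ and $\|Q\|_2\leq C$ on $K$. For $\operatorname{Im}\zeta>0$, multiply \eqref{eq:MP} by $v$ and use $(I_p+v\Sigma)^{-1}=-\zeta Q$. This gives \eqref{eq:b}, which extends to the connected set $\D$ by the identity theorem. Thus $v$ has no zeros, and
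\begin{equation}\label{eq:vinv}
 1/v(\zeta)=-\zeta-n^{-1}\tr[\Sigma\,\zeta Q(\zeta)].
\end{equation}
So $|1/v|\leq C$ on $K$. Since $|\lambda-\zeta|\geq\operatorname{dist}(K,\R_{\geq0})$ for $\lambda\geq0$ and $\zeta\in K$, the claims on holomorphy and boundedness follow from the definitions of $b$ and $c$.

By continuity, it suffices to prove \eqref{eq:c} and \eqref{eq:K} for $\zeta\neq\xi$. In that case \eqref{eq:def_c} reads $(\zeta-\xi)c=1/v(\xi)-1/v(\zeta)$. Consequently,
\begin{align*}
 \zeta Q(\zeta)-\xi Q(\xi)
 &=Q(\zeta)\bigl\{\zeta Q(\xi)^{-1}-\xi Q(\zeta)^{-1}\bigr\}Q(\xi)\\
 &=\zeta\xi\{v(\zeta)-v(\xi)\}\,Q(\zeta)\Sigma Q(\xi)
 =(\zeta-\xi)\,c\,b(\zeta)b(\xi)\,Q(\zeta)\Sigma Q(\xi).
\end{align*}
Inserting this into \eqref{eq:def_K} gives \eqref{eq:K}. Inserting it into
\[
 (\zeta-\xi)c=\zeta-\xi+n^{-1}\tr\bigl[\Sigma\{\zeta Q(\zeta)-\xi Q(\xi)\}\bigr],
\]
which follows from \eqref{eq:vinv}, gives \eqref{eq:c}. \qed

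\subsection{Proof of Theorems~\ref{thm:one} and~\ref{thm:two} and Corollary~\ref{cor:der}}

Let $r$ and $K_1$ be as in Lemma~\ref{lem:sup}. For $\bT=E_{11}\otimes\Theta$, the function $f(\zeta,\xi)=\tr[\bT(\bR-\bQ)]$ is the error in Theorem~\ref{thm:one}. For $\bT=E_{21}\otimes\Theta$, it is the error in Theorem~\ref{thm:two}, by \eqref{eq:K}. In both cases $\|\bT\|_F=\|\Theta\|_F$, and $f$ is holomorphic in $(\zeta,\xi)$ and jointly continuous in $(\zeta,\xi)$ and the data. Proposition~\ref{prop:main} on $K_1$ and Lemma~\ref{lem:sup} with $q=2$ give the two moment bounds. Markov's inequality gives the bounds in probability.

For the corollary, apply Theorem~\ref{thm:one} on $K_1$ together with Cauchy's estimate $\sup_K|g^{(m)}|\leq m!\,r^{-m}\sup_{K_1}|g|$, valid for any holomorphic $g$ on $\D$. \qed

\subsection{Proof of Theorem~\ref{thm:as}}

Let $q=2+\delta/2$. Constants may now also depend on $\delta$ and on the bound for the $2q$th moments. We use \citet[Lemma~B.26]{BS} in the following form. If $z$ has independent real coordinates with mean zero, variance one and $2q$th moments at most $\nu$, where $q\geq2$, then $\E|z^\top Mz-\tr M|^q\leq C_{q,\nu}\|M\|_F^q$ for every deterministic complex matrix $M$.

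In the notation of the proof of Proposition~\ref{prop:main}, this gives
\[
 \E'\|U-U_0\|_2^q+\E'\|W-W_0\|_2^q\leq Cn^{-q/2}\leq C/n.
\]
Since $\|U_0\|_2^q\leq C\|U_0\|_2$, we obtain $\E'\|Y\|_2^q\leq C\rho$, and hence $\E'|\Delta|^q\leq C\rho$. Taylor's formula shows that, for $u,h\in\C$,
\[
 |u+h|^q\leq|u|^q+q|u|^{q-2}\Real(\bar uh)+C\bigl(|u|^{q-2}|h|^2+|h|^q\bigr).
\]
Redefine $e_k$ with the exponent $q$ in place of $2$, so that $\E T^q\leq Ce_{k-1}$. Take $u=X_{k-1}$ and $h=\Delta$. Then \eqref{eq:moments}, \eqref{eq:rho} and H\"older's inequality yield
\[
 \E|X_k|^q\leq\E|X_{k-1}|^q+\frac Cn\,\E\bigl[(1+|X_{k-1}|)^{q-1}(1+T)\bigr]
 \leq\E|X_{k-1}|^q+\frac Cn\,e_{k-1}.
\]
So \eqref{eq:rec} holds again, and $\E|\tr[\bT(\bR-\bQ)]|^q\leq C\|\bT\|_F^q\,n^{-q/2}$.

By Lemma~\ref{lem:sup}, the suprema in Theorems~\ref{thm:one} and~\ref{thm:two} have $q$th moments of order $n^{-q/2}$. These are summable, so the suprema tend to zero almost surely. Apply this to a sequence of compact sets whose interiors increase to $\D$. On the resulting event of probability one, the convergence is uniform on every compact set, and Cauchy's estimate extends it to all derivatives. \qed

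\section{Proof of Lemma~\ref{lem:block}}\label{app:block}

Part (a) follows from \eqref{eq:block}, Lemma~\ref{lem:apriori} and the bounds on $b$ and $c$. Since $G_\zeta^\top=G_\zeta$, the four entries of the matrix in (b) are
\[
 y^\top G_\zeta y,\qquad(1-t+tc)\,(G_\zeta y)^\top\Sigma\,(G_\xi y),\qquad0,\qquad y^\top G_\xi y,
\]
and these are bounded by Lemma~\ref{lem:apriori}. For (c), the product $\bb\,(I_2+\tau(\bQ))$ is upper triangular, and its diagonal entries equal one by \eqref{eq:b}. Its remaining entry is
\[
 b(\zeta)\,c\,n^{-1}\tr[\Sigma Q(\zeta)\Sigma Q(\xi)]+\frac{1-c}{b(\xi)},
\]
which vanishes by \eqref{eq:c}. \qed

\section{Auxiliary results}

\begin{lemma}\label{lem:apriori}
Let $S\succeq0$ be real, $t\geq0$ and $\zeta\in K$. Then $M=S+t\,b(\zeta)\Sigma-\zeta I_p$ is invertible and $\|M^{-1}\|_2\leq C$. If $y\in\R^p$ and $S\succeq yy^\top$, then also $\|M^{-1}y\|_2\leq C$ and $|y^\top M^{-1}y|\leq C$. Here $C$ depends only on $K$.
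\end{lemma}

\begin{proof}
Write $-\zeta=s^2$ with $\Real s>0$. The numbers $s$, $1/s$ and
\[
 \frac{b(\zeta)}{s}=\int\frac{d\mu_n(\lambda)}{s+\lambda/s}
\]
have positive real parts. For $u\in\C^p$, taking the real part of $u^*Mu/s$ therefore gives
\[
 |u^*Mu|\geq\kappa\bigl(u^*Su+\|u\|_2^2\bigr),
 \qquad\kappa\coloneqq\min_{\zeta\in K}|s|\min\{\Real s,\Real(1/s)\}>0.
\]
Thus $M$ is invertible and $\|M^{-1}\|_2\leq1/\kappa$. If $S\succeq yy^\top$, the choice $u=M^{-1}y$ gives $|u^*y|\geq\kappa(|u^*y|^2+\|u\|_2^2)$. Hence $|y^\top u|=|u^*y|\leq1/\kappa$ and $\|u\|_2\leq1/\kappa$.
\end{proof}

\begin{lemma}\label{lem:quad}
Under Assumption~\ref{ass}, for every $j$ and every deterministic $A\in\C^{p\times p}$,
\[
 \E[x_j^\top Ax_j]=\tr[\Sigma A],
 \qquad
 \E\bigl|x_j^\top Ax_j-\tr[\Sigma A]\bigr|^2\leq C\|A\|_F^2.
\]
\end{lemma}

\begin{proof}
With $M=\Sigma^{1/2}A\Sigma^{1/2}$,
\[
 x_j^\top Ax_j-\tr[\Sigma A]=\sum_iM_{ii}(z_{ji}^2-1)+\sum_{i<l}(M_{il}+M_{li})z_{ji}z_{jl}.
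\]
The summands are centered and pairwise orthogonal in $L^2$. So the second moment is at most $(2+\max_i\E z_{ji}^4)\|M\|_F^2$, and $\|M\|_F\leq\|\Sigma\|_2\|A\|_F$.
\end{proof}

\begin{lemma}\label{lem:sup}
Let $r=\frac12\operatorname{dist}(K,\R_{\geq0})$ and $K_1=\{w\in\C:\operatorname{dist}(w,K)\leq r\}\subset\D$. Let $f$ be a jointly measurable random function that is holomorphic on $\D^2$, and let $q\geq1$. Then, with $C$ depending only on $K$,
\[
 \E\sup_{K^2}|f|^q\leq C\sup_{K_1^2}\E|f|^q.
\]
\end{lemma}

\begin{proof}
The supremum on the left is measurable because $f$ is continuous. For $\zeta,\xi\in K$, the value $f(\zeta,\xi)$ is the average of $f$ over the product of the discs of radius $r$ around $\zeta$ and $\xi$. By Jensen's inequality,
\[
 \sup_{K^2}|f|^q\leq(\pi r^2)^{-2}\int_{K_1^2}|f|^q,
\]
where the integral is with respect to Lebesgue measure. Take expectations and apply Tonelli's theorem.
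\end{proof}

\end{document}
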